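# Existence and Sharp Edge of an Extended Composite Band in the Localized Continuum of a Non-Hermitian Quasicrystal

Claude

*Autonomous unpublished manuscript*

## Abstract

A bound pair can remain extended in a lattice that localizes each of its particles, even when its energy lies inside the continuum of unbound states. We prove this for the full two-particle Hamiltonian of an infinite non-Hermitian quasiperiodic ladder, for which the effect was recently reported on finite rings. At strong coupling, all single-particle states are localized and the unpaired spectrum covers a two-dimensional region of the complex plane. We construct a positive-measure band of exact composite Bloch states whose energies are real and can lie inside this region. The band begins to break up when the imaginary phase $h$ reaches $h_3=\ln[|U|/(2V|\sin\pi\alpha|)]$, where $U$ is the binding energy and $V,\alpha$ are the amplitude and frequency of the potential. This formula reproduces both reported numerical thresholds. Beyond it, the extended fraction of the band tends to $(2/\pi)\arcsin e^{h_3-h}$ in the strong-coupling limit, and so stays positive. The embedded band also arises from the rung interaction alone.

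## I. Introduction

Two interacting particles need not share the localization properties of one. Numerical work on the Harper chain found extended pairs inside the single-particle insulator [1,2]. Bourgain and Kachkovskiy [3] proved two-particle localization at large coupling for most frequencies, except near finitely many energies when the potential has a cosine-type symmetry. They reported that extended spectrum can occur at those energies when it is separated from the noninteracting spectrum. They singled out the case of energies inside that spectrum as open.

Complex quasiperiodic potentials have localization transitions of their own [4,5], with separate thresholds for bound pairs [6,7]. Zhou, Wang, Yang, and Liu [8] recently studied a ladder whose legs carry opposite complex potentials, and found that pairs stay extended after unpaired particles localize. They also reported an extended band in a localized continuum (EIC), a two-body counterpart of the effect in Ref. [9]. Their evidence consists of a second-order Hamiltonian for the isolated pair band and numerical diagonalization of rings with up to 55 rungs.

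Whether the embedded band exists on the infinite ladder remained open. There, unpaired levels come arbitrarily close to every pair energy, so perturbation theory has arbitrarily small denominators. Special algebraic structure can embed particular exact states in a spectrum [3,10,11], but those constructions do not supply a dispersive pair band.

Here we prove that the band exists at strong coupling, with all orders in the hopping retained. We also determine its edge and its size. The mechanism relies on the potential being complex. At each fixed separation, the unpaired energies trace a loop that meets the real axis at only two points. Most real energies therefore avoid all the loops, although the loops together fill a region densely.

Section II defines the model. Section III derives an exact equation for the pair and identifies the threshold. Section IV states the theorem, Sec. V draws its consequences, and Sec. VI summarizes the results and their limits. The proof is given in Appendixes A–D.

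## II. Model

We consider two hard-core bosons on the infinite ladder,

$$
\begin{aligned}
\mathcal H={}&\sum_j\big(Ja_{j+1}^\dagger a_j+Jb_{j+1}^\dagger b_j+ta_j^\dagger b_j+\mathrm{H.c.}\big)+\sum_jV_j(n_{a,j}-n_{b,j})\\
&+U_1\sum_jn_{a,j}n_{b,j}+U_2\sum_{j,\pm}n_{a,j}n_{b,j\pm1}.
\end{aligned}\tag{1}
$$

The potential is $V_j=V\cos(\theta_j+ih)$, with $\theta_j=\theta+j\omega$ and $\omega=2\pi\alpha$. All parameters are real, with $J\ne0$ and $V>0$. The two antisymmetric models of Ref. [8] are $U_2=0$ and $U_1=0$, both at $\theta=0$.

We assume that $\alpha$ is Diophantine: for some $\gamma>0$ and $\tau\ge2$,

$$
|1-e^{in\omega}|\ge\gamma|n|^{-\tau}\qquad(n\ne0).\tag{2}
$$

This includes $\alpha=(\sqrt5-1)/2$. Define

$$
U=U_1-U_2,\qquad h_3=\ln\frac{|U|}{2V|\sin\pi\alpha|},\qquad \lambda=e^{h-h_3}.\tag{3}
$$

The strength of the potential is $\Lambda=Ve^h/2$. By the *strong-coupling limit* we mean $h\to\infty$ with $J,t,V$ and the ratios $u_i=U_i/\Lambda$ fixed. Equivalently, $|U|\to\infty$ at fixed $h-h_3$ and fixed $U_1:U_2$.

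We assume $U\ne0$ and $\lambda\ne2$. We also assume that, for some $\gamma'>0$,

$$
\big|\,|u_1|-|1\pm e^{ir\omega}|\,\big|\ge\gamma' r^{-\tau}\qquad(r\ge1).\tag{4}
$$

Condition (4) holds for $U_1=0$ by Eq. (2), since $|1\pm e^{ir\omega}|\ge\frac12|1-e^{2ir\omega}|$. It also holds for all $|u_1|>2$ and, by the Borel–Cantelli lemma, for almost every $u_1$.

## III. Exact Flux Equation and Threshold of the Composite Band

Introduce the rung and bond states

$$
|\phi_j\rangle=a_j^\dagger b_j^\dagger|0\rangle,\qquad |B_j\rangle=(a_{j+1}^\dagger b_j^\dagger+a_j^\dagger b_{j+1}^\dagger)|0\rangle .
$$

On a rung the two potentials cancel, and the hard core blocks the interleg hopping. Hence

$$
\mathcal H|\phi_j\rangle=U_1|\phi_j\rangle+J(|B_j\rangle+|B_{j-1}\rangle).\tag{5}
$$

In particular, $\sum_j(-1)^j|\phi_j\rangle$ is an exact extended state of energy $U_1$ for all parameters. This is the known $\eta$-pair [12], which also appears in Refs. [3,11]. Our task is to construct a band that emanates from it.

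Write $\Psi=\sum_j\psi_j|\phi_j\rangle+\Psi_Q$, where $Q$ projects onto configurations with the particles on different rungs. Define the flux $F_j=J\langle B_j|\Psi\rangle$ and the shift $(SF)_j=F_{j+1}$. The eigenvalue equation becomes

$$
(E-U_1)\psi=(1+S^{-1})F,\qquad (E-Q\mathcal HQ)\Psi_Q=J\sum_j(\psi_j+\psi_{j+1})|B_j\rangle.\tag{6}
$$

Suppose that the second equation has a unique bounded solution for each bounded $\psi$. Then $F=M(1+S)\psi$, where

$$
M_{jj'}=J^2\langle B_j|(E-Q\mathcal HQ)^{-1}|B_{j'}\rangle .
$$

If $M$ is invertible and $E\ne U_1$, bounded eigenfunctions correspond one to one to bounded solutions of the flux equation

$$
(2+S+S^{-1})F=(E-U_1)M^{-1}F.\tag{7}
$$

Appendix B establishes both hypotheses for most energies in the pair band, even inside the continuum.

To second order in $J$, the matrix $M$ is diagonal, and its entries are the effective hopping found in Ref. [8]:

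$$
M_{jj}=\frac{2J^2U}{U^2-(V_j-V_{j+1})^2}.\tag{8}
$$

Only the reciprocal of this expression enters Eq. (7), as in the duality between springs and masses of a harmonic chain [13]. The reciprocal is a constant plus one cosine. At this order, Eq. (7) is therefore an almost Mathieu equation of frequency $2\alpha$.

We label the energies of the clean pair band by

$$
E(p)=U_1+\frac{8J^2}{U}\cos^2\frac p2,\qquad 0<p<\pi .\tag{9}
$$

In the strong-coupling limit one exponential of the cosine dominates, and the exact flux equation takes the form

$$
(L_0+R)F=0,\qquad (L_0F)_j=F_{j+1}+F_{j-1}-(2\cos p+g\,y_j)F_j,\tag{10}
$$

with

$$
g=\lambda^2\cos^2\frac p2,\qquad y_j=e^{-i(2\theta_j+\omega)} .
$$

The remainder $R$ is a long-range operator of size $O(e^{-h})$. It contains the coupling to the whole unpaired continuum.

The operator $L_0$ is Sarnak's model [4,14], whose transition occurs at $g=1$. This identifies $h_3$ as the point where the first states of the band reach the transition. The next section shows that the prediction survives the addition of $R$.

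## IV. Extended Composite Band in a Localized Continuum

**Theorem.** *Under the assumptions of Sec. II, fix $\eta>0$. For all sufficiently large $h$ in the strong-coupling limit, the following hold for every phase $\theta$.*

**(a)** *The single-particle Hamiltonian has a complete basis of exponentially localized eigenstates. Its eigenvalues are dense on a closed convex curve $\Gamma$.*

**(b)** *The two-particle spectrum contains the region $\Gamma+\Gamma$, which contains the disk $|E|\le(1-\eta)Ve^h$. Every point of this region is a limit of energies of product states of two localized particles with separation $r\to\infty$. These states satisfy the eigenvalue equation up to an error $O(e^{-r})$.*

**(c)** *There is a set $\Omega\subset(0,\pi)$, independent of $\theta$ and of measure greater than $\pi-\eta$, such that every $p\in\Omega$ falls into one of two cases.*

*(i) If $\lambda\cos(p/2)<1$, the bounded solutions of $\mathcal H\Psi=E(p)\Psi$ form a two-dimensional space. It is spanned by Bloch waves with real momenta $k^\pm=\pm p+O(e^{-h})$,*

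$$
\Psi^\pm(j,\sigma;\,j+r,\sigma')=e^{ik^\pm j}\,\Xi^\pm_{r\sigma\sigma'}(\theta_j).\tag{11}
$$

*Here $\sigma,\sigma'$ label the legs, and the functions $\Xi^\pm$ are smooth and $2\pi$-periodic. The same-rung component has mean one. The components with $r\ne0$ are $O(e^{-h}e^{-|r|})$.*

*(ii) If $\lambda\cos(p/2)>1$, the equation $\mathcal H\Psi=E(p)\Psi$ has no nonzero bounded solution.*

The states (11) are exact eigenstates of the full Hamiltonian. They are composite, because their unpaired weight is $O(e^{-2h})$.

They are also extended according to the diagnostic of Ref. [8]. Their rung density is a continuous function $\varrho(\theta_j)$. By equidistribution, the inverse participation ratio on $L$ consecutive rungs satisfies

$$
L\cdot\mathrm{IPR}\longrightarrow\langle\varrho^2\rangle/\langle\varrho\rangle^2<\infty ,
$$

where the brackets denote phase averages.

If $|u_1|<2$, part (b) with small $\eta$ places every energy $E(p)$ in the interior of the unpaired continuum. The theorem then establishes an EIC on the infinite ladder.

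## V. Size of the Band and Embedding without an Engineered Interaction

Part (c) determines, in the strong-coupling limit, the fraction of $p\in(0,\pi)$ that carries extended states:

$$
f_{\rm ext}=\begin{cases}1,&h\le h_3,\\[3pt] \dfrac2\pi\arcsin e^{h_3-h},&h>h_3 .\end{cases}\tag{12}
$$

For $h>h_3$, the real extended band runs from $U_1$ to the edge

$$
E_c=U_1+\frac{2J^2U\,e^{-2h}}{V^2\sin^2\pi\alpha}.\tag{13}
$$

The threshold does not depend on $J$ or $t$. With $V=J=1$ and $\alpha=(\sqrt5-1)/2$, it agrees with both values read from the numerics of Ref. [8], without fitting.

| Model | Reported transition | Ref. [8] | Eq. (3) |
|---|---|---|---|
| $U_1=20,\ U_2=0$ | onset of pair localization | 2.37 | 2.373 |
| $U_1=0,\ U_2=40$ | full to partial EIC | 3.07 | 3.066 |

The two reported transitions are thus described by a single formula.

Reference [8] describes the pair sector beyond $h_3$ as passing into a localized phase. Equation (12) shows that at strong coupling this localization is only partial. A positive fraction of the band remains extended however large the fixed value of $h-h_3$ is.

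Finally, the interaction $U_2$ is not needed for an EIC. For $U_2=0$, the embedding condition $|u_1|<2$ reads $\lambda>2|\sin\pi\alpha|$. For almost every such $\lambda$, the rung interaction alone produces an embedded extended band. At the golden mean, this band comprises up to 36% of the pair states.

## VI. Conclusion

We have proved that an infinite non-Hermitian quasiperiodic ladder supports a positive-measure band of extended pairs with real energies, embedded in the complex continuum of localized unbound particles. The threshold, the real band edge and the extended fraction are given by Eqs. (3), (13) and (12), which are exact in the strong-coupling limit.

The result has the following limits.

- We do not estimate how large $h$ must be. The table is therefore a comparison, and not a proof at those parameters.
- The continuum is localized in the sense of parts (a) and (b). For $t=0$, two particles on one leg are free fermions, which gives exact localized eigenstates dense in $\Gamma+\Gamma$. For $t\ne0$, we do not prove that the interacting continuum is pure point.
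- We do not treat pair states at complex energies, or broken antisymmetry of the potentials.
- The Hermitian question of Ref. [3] is not settled here, because our method needs the unpaired energies to form loops.

## Appendix A: Single-Excitation States and the Unpaired Continuum

### 1. Units and norms

In the appendixes we set $\Lambda=1$ and write

$$
\epsilon=e^{-h},\qquad q=e^{-i\omega},\qquad w_j=e^{-i\theta_j},\qquad u=u_1-u_2,\qquad \langle n\rangle=\max(1,|n|).
$$

Then $J$ and $t$ are fixed multiples of $\epsilon$, and

$$
V_j=w_j+\epsilon^2/w_j,\qquad \lambda=2|1-q|/|u| .
$$

Constants $C,c>0$ are independent of $\epsilon$ and $\theta$. They may depend on $\eta$ and on the fixed parameters.

Put $\kappa=6\tau+1$ and $\beta=1/(2\kappa+1)$. For $f=\sum_mf_m(p)e^{im\theta}$, with $p$ in a given subset of $(0,\pi)$, define

$$
\|f\|_s=\sum_m|f_m|_{\rm Lip}\,e^{s|m|^\beta},
$$

where $|\cdot|_{\rm Lip}$ is the supremum plus the Lipschitz constant in $p$. This norm is submultiplicative and invariant under shifts of $\theta$. For $s>0$, its finiteness implies smoothness in $\theta$.

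For a kernel $\mathcal K$ on one- or two-particle configurations, or on bonds, we use the submultiplicative norm

$$
\sup_\xi\sum_{\xi'}\|\mathcal K(\xi,\xi')\|_1\,e^{\mu|\xi-\xi'|}.\tag{A1}
$$

Here $|\xi-\xi'|$ is the total displacement along the ladder. The notation $\mathcal K=O(\epsilon)$ refers to this norm for any fixed $\mu$, with $\epsilon$ small depending on $\mu$. All kernels below are covariant: translating both arguments by one rung is equivalent to $\theta\to\theta+\omega$.

### 2. Diagonalization

Label sites by $x=(j,s)\in\mathbb Z\times\mathbb Z_2$, with $s=0$ on leg $a$, and let $\chi(x)=q^j(-1)^s$. With $w=w_0$, the single-particle Hamiltonian is

$$
H^{(1)}\varphi=K*\varphi+w\,T\varphi+\epsilon^2w^{-1}T^{-1}\varphi .
$$

Here $T$ is multiplication by $\chi$. The convolution kernel $K$ equals $J$ at $(\pm1,0)$ and $t$ at $(0,1)$.

**Lemma 1.** *There are an odd function $\mathcal E(w)=w+O(\epsilon)$, holomorphic for $\frac12<|w|<2$, and a kernel $\Phi=1+O(\epsilon)$ such that $\Phi^{-1}H^{(1)}\Phi=\mathrm{diag}\,\mathcal E(w\chi(x))$.*

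Related diagonalizations of single chains go back to Refs. [4,15]. We give a direct proof for the ladder.

*Proof.* Work in the convolution algebra $\ell^1(\mathbb Z\times\mathbb Z_2)$ with weight $e^{\mu|j|}$. Inverses, logarithms and exponentials are taken in this algebra. Since $\chi$ is a character, $T$ is an isometric automorphism.

For $\frac14<|E|<4$, the equation

$$
\zeta=E-K-\epsilon^2(T^{-1}\zeta)^{-1}\tag{A2}
$$

is a contraction on the ball $\|\zeta-E\|\le\frac18$. Its solution $\zeta=E+O(\epsilon)$ is holomorphic in $E$.

Set $l=\ln(\zeta/E)=O(\epsilon)$. Define $f(0)=0$ and $f(x)=l(x)/(\chi(x)-1)$ for $x\ne0$. By Eq. (2), $|\chi(x)-1|\ge c\langle j\rangle^{-\tau}$, so $f=O(\epsilon)$ after an arbitrarily small decrease of $\mu$.

Let $\varphi=e^f$ and $w=Ee^{l(0)}$. Then $we^{Tf-f}=\zeta$, which gives

$$
wT\varphi=\zeta*\varphi,\qquad w^{-1}T^{-1}\varphi=(T^{-1}\zeta)^{-1}*\varphi .
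$$

Equation (A2) now reads $H^{(1)}\varphi=E\varphi$. By Rouché's theorem, $w=Ee^{l(0)}$ has a unique root $E=\mathcal E(w)$ near $w$ for $\frac12<|w|<2$.

Multiplication by $(-1)^{j+s}$ is an automorphism $\Theta$ that commutes with $T$ and sends $K$ to $-K$. Uniqueness in Eq. (A2) gives $\zeta(-E)=-\Theta\zeta(E)$. Hence $l(0)$ is even in $E$, and $\mathcal E$ is odd.

Finally, set $\Phi(x,x')=\varphi(x-x';\,w\chi(x'))$. By translation covariance, its columns are eigenvectors with the stated eigenvalues. Holomorphy on the annulus gives $\Phi=1+O(\epsilon)$ in the norm (A1). ∎

### 3. Proof of parts (a) and (b)

The bounds on $\Phi-1$ hold for both row and column sums, so $\Phi$ is bounded and invertible on $\ell^2$. Its columns are therefore a complete basis of exponentially localized states.

The curve $\Gamma=\mathcal E(\{|w|=1\})$ is $C^2$-close to the unit circle, and hence convex. The eigenvalues are dense on it because $\alpha$ is irrational. This proves (a).

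Let $\mathcal D$ be the closed region bounded by $\Gamma$. Since $\mathcal E$ is odd, $\mathcal D=-\mathcal D$. For $z\in2\mathcal D$, the sets $\mathcal D$ and $z-\mathcal D$ are intersecting translates of one convex body, so their boundaries meet. Thus $\Gamma+\Gamma=2\mathcal D$, which contains the disk of radius $2-C\epsilon$.

Take the symmetrized product of two columns of $\Phi$ centered $r$ rungs apart, and delete its doubly occupied components. The interactions and the hard core act only where its amplitude is $O(e^{-r})$. It therefore solves the eigenvalue equation to that accuracy. For every $r_0$, the energies of such states with $r\ge r_0$ are dense in $\Gamma+\Gamma$. Weyl's criterion gives (b).

## Appendix B: Elimination of Unpaired Configurations inside the Continuum

### 1. Nonresonant energies

For an ordered pair of sites $(x,x')$, call $\rho=x'-x=(r,s)$ its channel. In the basis $\Phi_2=\Phi\otimes\Phi$, the free two-particle Hamiltonian is a diagonal matrix $D$. Its entries are $D_\rho(w\chi(x))$, where

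$$
D_\rho(w)=\mathcal E(w)+\mathcal E(\chi(\rho)w)=[1+\chi(\rho)]\,[w+O(\epsilon)].\tag{B1}
$$

The error is holomorphic on $\frac23<|w|<\frac32$ and uniform in $\rho$. This follows from the Laurent series of $\mathcal E$, which has only odd powers $n$, together with $|1+\chi^n|\le|n|\,|1+\chi|$.

Define $v_\rho=u_2$ for $\rho=(\pm1,1)$, $v_\rho=|u_1|+5$ for $r=0$, and $v_\rho=0$ otherwise. The value at $r=0$ is an auxiliary shift. For a sufficiently small fixed $c_0>0$, let $\Omega_1$ be the set of $p$ such that

$$
|E(p)-v_\rho-D_\rho(w)|\ge c_0\langle r\rangle^{-\kappa}\quad\text{for all }\rho\text{ and all }|w|=1.\tag{B2}
$$

We claim that $\Omega_1$ omits measure $O(\epsilon^{1/2})$. Note that $E(p)=u_1+O(\epsilon^2)$.

For $r=0$, Eq. (B2) holds by the choice of $v_\rho$. For $\rho=(\pm1,1)$, it holds because $\lambda\ne2$ means $|u|\ne|1-q|$. For the other channels with $|r|\le\epsilon^{-1/(2\tau)}$, Eqs. (4) and (B1) bound the left side below by

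$$
\gamma'|r|^{-\tau}-C\epsilon\ge\tfrac12\gamma'|r|^{-\tau}.
$$

For each remaining channel, Eq. (B1) shows that the loop $D_\rho$ is a rescaled curve $C^1$-close to the unit circle. It crosses the real axis transversally at two points. The real energies within distance $d$ of it thus have measure at most $Cd$, uniformly in $\rho$. The excluded energies have total measure at most

$$
C\sum_{r>\epsilon^{-1/(2\tau)}}r^{-\kappa}\le C\epsilon^3 .
$$

Since $E(p)-u_1$ is a fixed nonzero multiple of $\epsilon^2(1+\cos p)$, the claim follows.

From now on $p\in\Omega_1$. Let $G_0=(E-v-D)^{-1}$, where $v$ is diagonal with entries $v_\rho$.

The bound (B2), halved, persists in the strip $|\mathrm{Im}\,\theta|\le\delta=c\langle r\rangle^{-\kappa}$. There, an entry of $G_0$ in channel $\rho$ has Lipschitz norm in $p$ at most $C\langle r\rangle^{2\kappa}$. Its norm $\|\cdot\|_1$ is therefore at most

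$$
C\langle r\rangle^{2\kappa}\sum_me^{-\delta|m|+|m|^\beta}\le C\langle r\rangle^{3\kappa}e^{C\langle r\rangle^{1/2}}\le Ce^{|r|}.\tag{B3}
$$

We used $|m|^\beta-\delta|m|/2\le C\delta^{-\beta/(1-\beta)}$ and $\kappa\beta/(1-\beta)=\frac12$. With the diagonal weight $N=e^{|r|}$, Eq. (B3) says that $G_0N^{-1}$ is bounded in the norm (A1).

### 2. The exact remainder

**Lemma 2.** *For $p\in\Omega_1$, the equation $(E-Q\mathcal HQ)\Psi_Q=b$ has a unique bounded solution for every bounded source $b$ supported on $|r|=1$. It is given by a kernel $\mathcal G$ with $N\mathcal G$ bounded. The matrix $M$ is invertible, and Eq. (7) takes the form (10) with $R=O(\epsilon)$.*

*Proof.* On ordered pairs, define

$$
\widetilde H=H^{(1)}\otimes1+1\otimes H^{(1)}+W,\qquad W=v+W_{\rm hop}.
$$

Here $W_{\rm hop}=O(\epsilon)$ cancels every hopping term that begins or ends at $r=0$. The operator $\widetilde H$ commutes with particle exchange and decouples $r=0$. On symmetric functions supported on $r\ne0$, it equals $Q\mathcal HQ$. It thus suffices to solve $(E-\widetilde H)\Psi=b$ uniquely.

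We have $\Phi_2^{-1}\widetilde H\Phi_2=D+v+W'$, with $W'=\Phi_2^{-1}W\Phi_2-v$. Conjugation by $N$ or $N^2$ costs at most an increase of $\mu$ by two, and $W$ is supported on $|r|\le1$. Therefore

$$
N^2W'=(N^2\Phi_2^{-1}N^{-2})(N^2W)\Phi_2-N^2v=O(\epsilon).
$$

Combining this with Eq. (B3) gives $NG_0W'=O(\epsilon)$.

For $\Psi'=\Phi_2^{-1}\Psi$, the equation is

$$
\Psi'=G_0W'\Psi'+G_0\Phi_2^{-1}b .
$$

This is a contraction on bounded functions, which proves existence and uniqueness. If $P_1$ projects onto $|r|=1$, then

$$
\mathcal G=\Phi_2(1-G_0W')^{-1}G_0\Phi_2^{-1}P_1,\qquad N\mathcal G=NG_0P_1+O(\epsilon).\tag{B4}
$$

The two configurations in $|B_j\rangle$ have diagonal energies $u_2\pm d_j+O(\epsilon)$, where $d_j=(1-q)w_j$. Equation (B4) gives

$$
J^{-2}M=\mathrm{diag}\frac{2u}{u^2-d_j^2}+O(\epsilon).
$$

The diagonal term and its inverse are bounded, because $u\ne0$ and $|u|\ne|1-q|$. Hence $M$ is invertible. Using $-d_j^2/u^2=\lambda^2y_j/4$, we obtain

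$$
(E-U_1)M^{-1}=(2+2\cos p)\big(1+\tfrac14\lambda^2y\big)+O(\epsilon)=2+2\cos p+gy+O(\epsilon).
$$

This is Eq. (10). ∎

## Appendix C: The Limiting Flux Equation

The dichotomy for $L_0$ is due to Sarnak [4]. We derive the uniform estimates that we need.

### 1. Bloch waves for $g<1$

Substituting $F_j=e^{\pm ipj}f^\pm(y_j)$ into $L_0F=0$ gives

$$
f^\pm(y)=\sum_{m\ge0}f_m^\pm y^m,\qquad f_m^\pm=\prod_{l=1}^m\frac{g}{4\sin(l\omega)\sin(\pm p-l\omega)}.\tag{C1}
$$

Euler's identity for formal power series reads

$$
\sum_{m\ge0}\frac{z^m}{\prod_{l=1}^m(1-q^{2l})}=\exp\sum_{n\ge1}\frac{z^n}{n(1-q^{2n})}.
$$

By Eq. (2), the right side converges for $|z|<1$. Hence $\prod_{l\le m}|2\sin l\omega|\ge c_\delta e^{-\delta m}$ for every $\delta>0$.

For almost every $p$, Birkhoff's theorem gives $m^{-1}\sum_{l\le m}\ln|2\sin(p\pm l\omega)|\to0$. The Borel–Cantelli lemma gives $|\sin(p\pm l\omega)|\ge c(p)l^{-2}$, also for almost every $p$.

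We can therefore choose $\Omega_2\subset\{g<1\}$, independent of $\epsilon$ and omitting measure less than $\eta/4$ from $\{g<1\}$, on which

$$
\sin p\ge c,\qquad|\sin(p\pm l\omega)|\ge cl^{-2},\qquad|f_m^\pm|\le Ce^{-cm}.
$$

Take $p,p'\in\Omega_2$. If $m^3|p-p'|$ is below a small constant, each factor in Eq. (C1) changes by a relative amount at most $Cm^2|p-p'|$. Otherwise we bound the two values separately. In both cases $|f_m^\pm|_{\rm Lip}\le C\langle m\rangle^3e^{-cm}$, so $\|f^\pm\|_1\le C$.

For $\mathbf F_j=(F_j,F_{j-1})^T$, the equation $L_0F=0$ is $\mathbf F_{j+1}=A_0(\theta_j)\mathbf F_j$. With $y=y_0$, the transfer matrix and the matrix of Bloch solutions are

$$
A_0=\begin{pmatrix}2\cos p+gy&-1\\1&0\end{pmatrix},\qquad 
Z_0=\begin{pmatrix}f^+(y)&f^-(y)\\ e^{-ip}f^+(q^{-2}y)&e^{ip}f^-(q^{-2}y)\end{pmatrix}.
$$

They satisfy

$$
A_0(\theta)Z_0(\theta)=Z_0(\theta+\omega)\,\mathrm{diag}(e^{ip},e^{-ip}).\tag{C2}
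$$

Since $\det A_0=1$, the determinant of $Z_0$ is invariant under an irrational rotation and hence constant. Its value at $y=0$ is $2i\sin p$. Thus $\|Z_0^{\pm1}\|_1\le C$ on $\Omega_2$.

### 2. Absence of bounded solutions for $g>1$

Choose $\eta'>0$ so that $\{1\le g<1+\eta'\}$ has measure less than $\eta/4$, and suppose $g\ge1+\eta'$. With $P(S)=S+S^{-1}-2\cos p$, we have

$$
L_0=-gy\,[1-g^{-1}y^{-1}P(S)],\qquad [y^{-1}P(S)]^n=y^{-n}\prod_{l=0}^{n-1}P(q^{-2l}S).
$$

The product is a Laurent polynomial of degree $n$. At $S=e^{ik}$ its modulus is

$$
\prod_{l=0}^{n-1}|1-e^{i(k+p+2l\omega)}|\,|1-e^{i(k-p+2l\omega)}|\le C_\delta e^{\delta n}
$$

for every $\delta>0$, uniformly in $k$ and $p$. To see this, majorize $\ln|1-e^{ix}|$, which has mean zero, by a continuous function of mean below $\delta/2$. Then apply uniform equidistribution.

Each of the $2n+1$ coefficients of the polynomial obeys the same bound. Taking $\delta<\ln(1+\eta')$, the Neumann series for $L_0^{-1}$ converges uniformly on $\ell^\infty$. For $p\in\Omega_1$ and small $\epsilon$, the operator $L_0+R$ is then invertible as well. This proves part (c)(ii).

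## Appendix D: Persistence of the Bloch Waves in the Full Model

Throughout this appendix, $p\in\Omega_1\cap\Omega_2$.

### 1. Exact reduction to a transfer matrix

Write $(RF)_j=\sum_nR_n(\theta_j)F_{j+n}$. We seek $A=A_0-e_1\mathbf v(\theta)$, with $e_1=(1,0)^T$ and $\mathbf v$ a small row vector, such that

$$
\mathbf F_{j+1}=A(\theta_j)\mathbf F_j\tag{D1}
$$

implies Eq. (10). Let $A^{(n)}$ be the $n$-step transfer matrix of $A$, for $n\in\mathbb Z$. It suffices that

$$
\mathbf v=\sum_nR_n\,e_1^TA^{(n)}.\tag{D2}
$$

On a small fixed ball of vectors $\mathbf v$, we have $\|A^{\pm1}\|_1\le C_1$, where $C_1$ depends only on $\lambda$. Fix $\mu$ so that $e^\mu\ge4eC_1$. On this ball, the right side of Eq. (D2) has norm and Lipschitz constant at most

$$
C\sum_n\|R_n\|_1\langle n\rangle C_1^{|n|}\le C\epsilon .
$$

The contraction principle gives a solution $\mathbf v=O(\epsilon)$.

Conversely, every solution of Eq. (10) with $|F_j|\le Ce^{|j|}$ obeys Eq. (D1). To show this, define the defect $\delta_j$ by $\mathbf F_{j+1}=A(\theta_j)\mathbf F_j+\delta_je_1$. Equations (10) and (D2) give

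$$
\delta_j=-\sum_nR_n(\theta_j)\big[F_{j+n}-e_1^TA^{(n)}(\theta_j)\mathbf F_j\big].
$$

By variation of constants, the bracket is at most $C_1^{|n|}\sum_{|l|\le|n|}|\delta_{j+l}|$ in modulus. Hence

$$
\sup_je^{-|j|}|\delta_j|\le C\epsilon\,\sup_je^{-|j|}|\delta_j| ,
$$

and the defect vanishes.

### 2. Reduction to constant coefficients

We use a Kolmogorov–Arnold–Moser iteration of Dinaburg–Sinai type [16]. At step $n$ the transfer matrix has been conjugated to

$$
\Delta_n(1+X_n),\qquad \Delta_n=\mathrm{diag}(e^{ik_n^+},e^{ik_n^-}).
$$

By Eq. (C2), we start with $k_0^\pm=\pm p$ and $\|X_0\|_1\le C\epsilon$. Set $s_n=\frac12+2^{-n-1}$ and $\gamma_n=\epsilon^{1/3}2^{-n}$. We maintain the bound $|k_n^\pm\mp p|_{\rm Lip}\le\frac14$.

Discard those $p$ for which some $m\in\mathbb Z$ satisfies

$$
\mathrm{dist}\big(\mathrm{Re}(k_n^+-k_n^-)+m\omega,\ 2\pi\mathbb Z\big)<\gamma_n\langle m\rangle^{-\tau}.
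$$

The function $\mathrm{Re}(k_n^+-k_n^-)$ is bounded and increases with difference quotients at least $\frac32$. The discarded measure is therefore at most $C\gamma_n$.

Let $[X_n]$ be the diagonal part of the phase average of $X_n$. Solve

$$
\Delta_n^{-1}Y_n(\theta+\omega)\Delta_n-Y_n(\theta)=X_n-[X_n]
$$

by Fourier series, with $[Y_n]=0$. The divisors are $e^{im\omega}-1$ with $m\ne0$, and $e^{i[m\omega\pm(k_n^+-k_n^-)]}-1$. Their reciprocals have Lipschitz norm at most $C\gamma_n^{-2}\langle m\rangle^{2\tau}$. Since $\langle m\rangle^{2\tau}e^{-\delta|m|^\beta}\le C\delta^{-2\tau/\beta}$,

$$
\|Y_n\|_{s_{n+1}}\le C^{n+1}\epsilon^{-2/3}\|X_n\|_{s_n}.
$$

Put $\widetilde Y_n=Y_n+X_n-[X_n]$. Conjugation by $1+Y_n$ gives

$$
\begin{aligned}
&(1+Y_n(\theta+\omega))^{-1}\Delta_n(1+X_n)(1+Y_n(\theta))\\
&\qquad=\Delta_n\Big\{1+[X_n]+(1+\widetilde Y_n)^{-1}\big(X_nY_n-\widetilde Y_n[X_n]\big)\Big\}.
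\end{aligned}
$$

With $\Delta_{n+1}=\Delta_n(1+[X_n])$, we obtain

$$
\|X_{n+1}\|_{s_{n+1}}\le C^{n+1}\epsilon^{-2/3}\|X_n\|_{s_n}^2 .
$$

The quantity $C^{n+2}\epsilon^{-2/3}\|X_n\|_{s_n}$ starts at $O(\epsilon^{1/3})$ and is bounded at each step by the square of its previous value. Consequently $\sum_n\|X_n\|_{s_n}=O(\epsilon)$ and $\sum_n\|Y_n\|_{s_{n+1}}=O(\epsilon^{1/3})$, which closes the induction.

Outside a set of $p$ of measure $O(\epsilon^{1/3})$, the limit satisfies

$$
A(\theta)Z(\theta)=Z(\theta+\omega)\,\mathrm{diag}(e^{ik^+},e^{ik^-}),\tag{D3}
$$

with $Z=Z_0[1+O(\epsilon^{1/3})]$ in $\|\cdot\|_{1/2}$ and $|k^\pm\mp p|_{\rm Lip}=O(\epsilon)$. We also discard the countably many $p$ for which $\mathrm{Re}(k^+-k^-)\in\omega\mathbb Z+2\pi\mathbb Z$.

### 3. Reality of the momenta

Complex conjugation combined with $j\to-j$ maps $\mathcal H(\theta)$ to $\mathcal H(-\theta)$, and maps $|B_j\rangle$ to $|B_{-1-j}\rangle$. Because $E$ is real, the uniqueness in Lemma 2 gives

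$$
\overline{M_{jj'}(\theta)}=M_{-1-j,-1-j'}(-\theta).
$$

So if $F_j(\theta)$ solves Eq. (7) for all $\theta$, then so does $\overline{F_{-1-j}(-\theta)}$.

Apply this map to the Bloch solution with momentum $k^+$, given by the first column of $Z$. The image is a Bloch solution with momentum $\overline{k^+}$. It grows more slowly than $e^{|j|}$, so it obeys Eq. (D1).

Expand its amplitude in the columns of $Z$, with coefficients $z_\pm(\theta)$. These are continuous and do not both vanish identically. Equation (D3) gives

$$
e^{i\overline{k^+}}z_\pm(\theta+\omega)=e^{ik^\pm}z_\pm(\theta).
$$

Taking a nonzero Fourier coefficient, we find $\overline{k^+}+m\omega\equiv k^\pm\pmod{2\pi}$ for some $m$ and one of the signs. The lower sign was excluded above. The upper sign forces $\mathrm{Im}\,k^+=0$. The same argument applies to $k^-$.

### 4. Reconstruction of the two-particle states

By the three preceding steps, the bounded solutions of Eq. (7) form a two-dimensional space spanned by Bloch waves with real momenta $k^\pm$. Equation (6) and Lemma 2 give the corresponding eigenfunctions:

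$$
\psi=\frac{(1+S^{-1})F}{E-U_1},\qquad \Psi_Q=J\,\mathcal G\sum_j(\psi_j+\psi_{j+1})|B_j\rangle .
$$

Covariance of $\mathcal G$ yields the form (11), and the norm (A1) yields smoothness.

The Bloch amplitude of $(1+S^{-1})F$ is bounded and has mean $1+e^{\mp ip}+O(\epsilon^{1/3})$. This mean is bounded away from zero on $\Omega_2$, so we can normalize $\psi$ to be $O(1)$ with Bloch amplitude of mean one. Since $J=O(\epsilon)$ and $N\mathcal G$ is bounded, $\Psi_Q=O(\epsilon e^{-|r|})$. This proves part (c)(i).

Let $\Omega$ be the union of the set retained in this appendix and $\Omega_1\cap\{g\ge1+\eta'\}$. It is independent of $\theta$. It omits measure at most $\eta/2+O(\epsilon^{1/3})$, which is less than $\eta$ for large $h$. This completes the proof of the theorem. ∎
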